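\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Characterization and autoregressive representation of\\ Gaussian semimartingales with stationary increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
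We determine when a Gaussian process with stationary increments is a semimartingale in the filtration that it generates from time zero. On an interval $[0,T)$ this happens if and only if either the process is absolutely continuous, or its variance function has positive slope at the origin and a locally square integrable second derivative. In the second case its law is locally equivalent to that of a multiple of Brownian motion. No spectral density or moving average structure is assumed. The result is deduced from an integral test for vector processes on closed intervals, which we obtain by writing the drift as an autoregression on a finite window of the past.
\\ \\
\noindent\footnotesize\textit{AMS 2020 subject classifications:} 60G15; 60G48; 60G10; 60G22; 60G30
\\ \\
\noindent\textit{Keywords:} Gaussian semimartingales; stationary increments; equivalence of measures; linear prediction; mixed fractional Brownian motion; lead--lag models
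\end{abstract}

\section{Introduction and main ideas}

Gaussian processes with stationary increments include stationary Gaussian processes, Brownian moving averages, fractional Brownian motions and independent sums of these. Before such a process $(X_t)$ can serve as an It\^o integrator, or as an arbitrage free log-price, one has to know whether it is a semimartingale. A semimartingale remains one in any smaller filtration to which it is adapted. The basic question therefore concerns the smallest filtration,
\begin{align}\label{own}
\sigma(X_s : 0\le s\le t),\qquad t\ge0.
\end{align}
The law of a centered real process of this kind is determined by its variance function $v(t)=\EE[(X_t-X_0)^2]$, and one would like to read the answer from $v$.

The study of Gaussian semimartingales goes back to Jain and Monrad \cite{JM}, Emery \cite{Emery} and Stricker \cite{Stricker}. They are quasimartingales, and their canonical decomposition is Gaussian. The general covariance characterizations in \cite{Emery,Basse10} do not reduce to a test on $v$, although \cite{Basse10} derives necessary conditions under stationary increments: the martingale part is Brownian, the drift is absolutely continuous, and $v'$ has locally bounded variation. Complete answers are known for two larger filtrations. For the filtration of the Brownian motion driving a moving average they are due to Knight \cite{Knight} and Cheridito \cite{Ch04}. For the filtration $\sigma(X_s:-\infty<s\le t)$ of the entire past they are due to Jeulin and Yor \cite{JY} and Basse \cite{Basse08}. These criteria are sufficient for \eqref{own}, but not necessary (Remark~\ref{wholepast}).

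For \eqref{own} itself the question has been decided model by model. The best known result is Cheridito's theorem \cite{Ch01}: the sum of a Brownian motion and an independent fractional Brownian motion of index $H\ne 1/2$ is a semimartingale if and only if $H>3/4$. Extensions and other proofs can be found in \cite{BN,CCK,vZ}. To our knowledge, no necessary and sufficient condition on $v$ has been given, even for Brownian motion plus a general independent process.

Our main result, Theorem~\ref{scalar}, provides one. The process is a semimartingale on $[0,T)$ if and only if either $v(t)=O(t^2)$ as $t\to0$, or $v'$ is absolutely continuous with
\begin{align}\label{maincond}
v'(0+)>0\qquad\text{and}\qquad\int_0^S v''(t)^2\,dt<\infty\quad\text{for all }S<T.
\end{align}
In the first case the paths are absolutely continuous. In the second, the law on each $[0,S]$ is equivalent to that of a multiple of Brownian motion. Cheridito \cite{Ch04} found this dichotomy for moving averages that are semimartingales in the filtration of their driving noise. We show that it holds for every Gaussian semimartingale with stationary increments, in any filtration. The sufficiency of \eqref{maincond} rests on the classical circle of ideas around Shepp's equivalence criterion \cite{Shepp}. The new part is its necessity. Stationarity is essential here: if $\xi$ is standard normal and independent of a Brownian motion $B$, then $B_t+\xi\sqrt t$ is a Gaussian semimartingale whose law is singular to Wiener measure on every interval $[0,S]$.

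Informally, the reason is as follows. The drift at time $t$ should be the best predictor of the derivative $\dot X_t$ from the increments on $[0,t]$, which suggests an autoregressive equation
\begin{align}\label{AR}
dX_t=\Big(\int_0^t k_t(t-s)\,dX_s\Big)dt+dM_t
\end{align}
with a Brownian motion $M$. Shift time by $t$. The variable to be predicted is then always $\dot X_0$, while the observation window $[-t,0]$ grows with $t$. Hence the variance $\rho(t)$ of the drift is \emph{non-decreasing}. The semimartingale property only says that $\sqrt\rho$ is integrable, but a non-decreasing integrable function is bounded away from the terminal time. The drift is therefore square integrable, and Girsanov's theorem applies. Finally, the Yule--Walker equation for $k_t$ places $v''$ in $L^2$.

The rigorous version of this argument also covers vector processes, closed intervals, and filtrations generated by additional Gaussian observations. Section~\ref{notation} fixes the notation and Section~\ref{general} contains the three theorems. Section~\ref{examples} treats spectral tests, stationary processes, the terminal time and some bivariate models. The proofs are collected in Section~\ref{proofs}.

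\section{Notation}\label{notation}

Throughout, $X=(X_t)_{t\in\RR}$ is a centered $\RR^d$-valued Gaussian process with stationary increments, which is continuous in $L^2(\PP)$ and has $X_0=0$. We write $\|\cdot\|$ for the norm of $L^2(\PP)$, and $(\FF_t)_{t\ge0}$ for the usual augmentation of the filtration \eqref{own}. The semimartingale property refers to $(\FF_t)$ and to a suitable modification. A semimartingale on $[0,T)$, where $T\in(0,\infty]$, is a process that is a semimartingale on $[0,S]$ for all $S<T$.

For an open interval $I$ let $\mathcal D(I)=C_c^\infty(I;\RR^d)$, and for $\varphi\in\mathcal D(\RR)$ put
\[
X(\varphi)=\int\varphi(s)^\top dX_s=-\int\varphi'(s)^\top X_s\,ds,\qquad \hat\varphi(\lambda)=\int e^{-i\lambda s}\varphi(s)\,ds.
\]
There are a matrix-valued distribution $R$ and a non-negative definite matrix-valued measure $\mu$, the spectral measure, such that
\[
\EE[X(\varphi)X(\psi)]=\int\varphi(t)^\top(R*\psi)(t)\,dt=\int\hat\varphi(\lambda)^*\mu(d\lambda)\hat\psi(\lambda),
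\]
see \cite[Chapter III]{GV}. Here $R(t)=\int e^{i\lambda t}\mu(d\lambda)$ and $R(-t)=R(t)^\top$ in the sense of distributions. Formally, $R(t-s)=\EE[\dot X_t\dot X_s^\top]$. Approximating indicators by test functions gives
\begin{align}\label{incr}
\EE[(X_t-X_s)X(\varphi)]=\int_s^t(R*\varphi)(u)\,du.
\end{align}
If $d=1$, the even function $v(t)=\EE[X_t^2]$ satisfies $v''=2R$. Standard Brownian motion has $R=\delta_0$ and $\mu(d\lambda)=d\lambda/2\pi$.

Let $\HH[a,b]$ be the closed linear span of the variables $X_t^j-X_s^j$ with $s,t\in[a,b]$ and $j\le d$. The variables $X(\varphi)$, $\varphi\in\mathcal D(a,b)$, are dense in it. The time shifts $\theta_u(X_t-X_s)=X_{t+u}-X_{s+u}$ extend to a strongly continuous unitary group on the closed span of $X$. For $t>0$ and $j\le d$ we define
\begin{align}\label{rho}
\rho_j(t)=\sup\big\{(R*\varphi)_j(0)^2:\ \varphi\in\mathcal D(-t,0),\ \|X(\varphi)\|\le1\big\}\in[0,\infty].
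\end{align}
This quantity depends only on $R$ and is non-decreasing in $t$.

Finally, $W^{s,2}(\RR)$ is the Sobolev space with squared norm $\frac1{2\pi}\int(1+\lambda^2)^s|\hat u|^2d\lambda$, and $W^{s,2}(0,t)$ is the space of its restrictions to $(0,t)$ with the quotient norm. We write $a\asymp b$ when $a/b$ lies between two positive constants.

\section{Gaussian semimartingales with stationary increments}\label{general}

We begin with the general test. It allows some coordinates of $X$ to act only as additional information.

\begin{theorem}\label{test}
Let $1\le m\le d$ and $0<T<\infty$, and put $U=(X^1,\dots,X^m)^\top$ and $\rho=\rho_1+\dots+\rho_m$. Then $U$ is an $(\FF_t)$-semimartingale on $[0,T]$ if and only if
\begin{align}\label{sqrt}
\int_0^T\sqrt{\rho(t)}\,dt<\infty.
\end{align}
In this case the following statements hold.
\begin{enumerate}[(i)]
\item The limit $\Sigma=\lim_{h\downarrow0}h^{-1}\Cov(U_h)$ exists, and
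\begin{align}\label{decomp}
U_t=M_t+\int_0^t\alpha_s\,ds,\qquad 0\le t\le T,
\end{align}
where $M$ is an $(\FF_t)$-Brownian motion with covariance $\Sigma$, and $\alpha$ is an adapted Gaussian process with $\EE|\alpha_t|^2=\rho(t)<\infty$ for $0<t<T$.
\item Suppose that $\Sigma$ is invertible and let $S\le T$. There is a probability measure $\QQ\sim\PP$ under which $U$ is a local martingale on $[0,S]$ if and only if $\int_0^S\rho(t)\,dt<\infty$. This is always the case when $S<T$. Under $\QQ$, the process $U$ is a Brownian motion with covariance $\Sigma$.
\end{enumerate}
\end{theorem}

Since $\rho$ is monotone, $U$ is a semimartingale on $[0,T)$ exactly when $\rho(t)<\infty$ for all $t<T$. When $m=d$ and $\Sigma$ is invertible, this becomes a plain regularity condition on $R$.

\begin{theorem}\label{vector}
Let $T\in(0,\infty]$ and let $\Sigma$ be a positive definite $d\times d$ matrix. The following are equivalent.
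\begin{enumerate}[(i)]
\item $X$ is a semimartingale on $[0,T)$ with quadratic variation $[X]_t=\Sigma t$.
\item On $(-T,T)$ we have $R=\Sigma\delta_0+\Gamma$ for a locally square integrable function $\Gamma$.
\item For each $S<T$, the law of $X$ on $[0,S]$ is equivalent to that of a Brownian motion with covariance $\Sigma$.
\end{enumerate}
In this case $X$ satisfies \eqref{AR} on $[0,T)$, where $M$ is an $(\FF_t)$-Brownian motion with covariance $\Sigma$ and $k_t$ is the unique solution in $L^2(0,t)$ of
\begin{align}\label{WH}
k_t(u)\Sigma+\int_0^tk_t(w)\Gamma(u-w)\,dw=\Gamma(u),\qquad 0<u<t.
\end{align}
\end{theorem}

For processes already known to be equivalent to Brownian motion, the representation \eqref{AR}, \eqref{WH} is due to Hitsuda \cite{Hitsuda} and Kailath \cite{Kailath}. The function $\Gamma$ is the accelerant of Krein's theory, see \cite{Denisov}. In dimension one the remaining case $\Sigma=0$ is easily described, and we obtain the result announced in the introduction.

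\begin{theorem}\label{scalar}
Let $d=1$ and $T\in(0,\infty]$. The following are equivalent.
\begin{enumerate}[(i)]
\item $X$ is a semimartingale on $[0,T)$.
\item Either $v(t)=O(t^2)$ as $t\to0$, or $v\in W^{2,2}(0,S)$ for all $S<T$ and $v'(0+)>0$.
\item Either $X$ has absolutely continuous paths, or there is $\sigma>0$ such that, for all $S<T$, the law of $X$ on $[0,S]$ is equivalent to that of $\sigma$ times a standard Brownian motion.
\end{enumerate}
The two alternatives in (ii) correspond to those in (iii), and $\sigma^2=v'(0+)$.
\end{theorem}

\begin{remark}
Suppose that $X$ is a log-price that is not of finite variation. By Theorem~\ref{scalar} and a further constant change of drift, the semimartingale property alone gives an equivalent martingale measure for $e^X$ on every $[0,S]$ with $S<T$. Under this measure the model is that of Black and Scholes.
\end{remark}

\section{Examples and further results}\label{examples}

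We first express the criterion in the frequency domain. We then include the initial value of a stationary process in the filtration, and finally we estimate $\rho$ in order to study closed intervals and bivariate models.

\subsection{Spectral tests and mixed processes}

For $d=1$ and a real taper $w\in C_c^\infty(0,T)$, the expected periodogram of the increments is
\[
I_w(\lambda)=\EE\Big|\int w(t)e^{-i\lambda t}\,dX_t\Big|^2=\int|\hat w(\lambda-x)|^2\,\mu(dx).
\]

\begin{proposition}\label{spectral}
Let $d=1$ and $\sigma>0$. Then $X$ is a semimartingale on $[0,T)$ with $[X]_t=\sigma^2t$ if and only if $I_w-\sigma^2\|w\|_{L^2}^2\in L^2(\RR)$ for all $w\in C_c^\infty(0,T)$.
\end{proposition}

For mixed processes this reduces to a single series, which does not involve the horizon.

\begin{corollary}\label{mixed}
Let $X=B+Y$, where $B$ is a standard Brownian motion and $Y$ is an independent real process as in Section~\ref{notation}, with spectral measure $\nu$ and $\EE[Y_t^2]=o(t)$ as $t\downarrow0$. For any $T\in(0,\infty]$, $X$ is a semimartingale on $[0,T)$ if and only if
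\[
\sum_{k\in\mathbb Z}\nu([k,k+1))^2<\infty.
\]
\end{corollary}

\begin{example}
For Brownian motion plus an independent fractional Brownian motion we have $v(t)=t+t^{2H}$. The second derivative is square integrable at zero exactly when $H=1/2$ or $H>3/4$, which is Cheridito's theorem. The critical case can now be resolved further. If $\nu$ has density $|\lambda|^{-1/2}(\log|\lambda|)^{-\gamma}$ on $\{|\lambda|>2\}$ and no mass elsewhere, then $B+Y$ is a semimartingale if and only if $\gamma>1/2$.

Next, let $X=B+\sum_ka_kB^{H_k}$ with independent terms, $H_k\in(3/4,1)$ and $\sum_ka_k^2<\infty$. All partial sums are semimartingales. Integrating the square of $v''(t)=\sum_ka_k^2\,2H_k(2H_k-1)t^{2H_k-2}$ shows that $X$ is one if and only if
\[
\sum_{j,k}\frac{a_j^2a_k^2}{H_j+H_k-3/2}<\infty.
\]
\end{example}

\subsection{Stationary processes}

The filtration of a stationary process contains its initial value as well as its increments. On a half-open interval this makes no difference.

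\begin{corollary}\label{stationary}
Let $Y$ be a centered real stationary Gaussian process with continuous covariance function $r$. Then $Y$ is a semimartingale on $[0,T)$ in the usual augmentation of $\sigma(Y_s:0\le s\le t)$ if and only if either $r(0)-r(t)=O(t^2)$ as $t\to0$, or $r\in W^{2,2}(0,S)$ for all $S<T$ and $r'(0+)<0$.
\end{corollary}

For instance, $Y_t=B_{t+1}-B_t$ has $r(t)=(1-|t|)_+$. It is therefore a semimartingale on $[0,T)$ precisely when $T\le1$, as is well known.

\subsection{The terminal time and bivariate models}

In general $\rho$ is given by the variational formula \eqref{rho}. Under two-sided bounds on the spectrum it is comparable to a Sobolev norm, and then Theorem~\ref{test} is explicit also for closed intervals and for $m<d$.

\begin{proposition}\label{sobolev}
Suppose that $\mu$ has a density $f$ with $cD(\lambda)\le f(\lambda)\le CD(\lambda)$, where $0<c\le C$ and $D(\lambda)$ is diagonal with entries $(1+\lambda^2)^{-s_k}$, $k\le d$. Then, uniformly in $t>0$,
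\[
\rho_j(t)\asymp\sum_{k=1}^d\|R_{jk}\|^2_{W^{s_k,2}(0,t)},
\]
and the two sides are infinite simultaneously.
\end{proposition}

The next example shows that $S<T$ cannot be replaced by $S\le T$ in Theorem~\ref{scalar}.

\begin{example}\label{terminal}
Let $\psi\ne0$ be smooth and even, with values in $[0,1]$ and support in $\{1<|\lambda|<2\}$. Fix $\kappa\in(0,1]$, put $t_n=1-2^{-n}$ and $b_n=2^{-(1-\kappa)n}$, and let $X$ have spectral density
\begin{align}\label{packets}
f(\lambda)=\frac1{2\pi}\Big(1+\frac12\sum_{n\ge1}b_n\psi(4^{-n}\lambda)\cos(t_n\lambda)\Big).
\end{align}
The terms have disjoint supports, so $1/2\le2\pi f\le3/2$. With the Schwartz function $g(x)=\frac1{8\pi}\int e^{i\lambda x}\psi(\lambda)\,d\lambda$, we have $R=\delta_0+\Gamma$ on $(-1,1)$, where
\[
\Gamma(t)=\sum_{n\ge1}b_n4^n\big[g(4^n(t-t_n))+g(4^n(t+t_n))\big].
\]
The intervals $J_n=\{t:|t-t_n|<2^{-n-2}\}$ are disjoint. Since $|g(x)|\le C|x|^{-3}$, the $n$-th term is $O(2^{-n})$ on $(0,1)\setminus J_n$. Its squared $L^2(J_n)$-norm is of order $b_n^24^n=4^{\kappa n}$. Proposition~\ref{sobolev} thus gives
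\[
\rho(t)\asymp\int_0^t\Gamma(u)^2\,du\asymp(1-t)^{-2\kappa}\qquad\text{as }t\uparrow1.
\]
Hence $X$ is always a semimartingale on $[0,1)$. On $[0,1]$, Theorem~\ref{test} shows that there are three regimes:
\begin{itemize}
\item for $\kappa<1/2$, $X$ is equivalent to Brownian motion;
\item for $1/2\le\kappa<1$, $X$ is a semimartingale with no equivalent local martingale measure;
\item for $\kappa=1$, $X$ is not a semimartingale.
\end{itemize}
\end{example}

\begin{remark}\label{wholepast}
If $U$ is a semimartingale in the filtration of the entire past, then $\rho$ is bounded on $(0,\infty)$. This follows from the first step in the proof of Theorem~\ref{test}, with the windows $[0,ih]$ replaced by $(-\infty,ih]$. Now take $t_n=n$ and $b_n=1$ in \eqref{packets}. Then $\Gamma$ is continuous on $\RR$, but not square integrable by Plancherel's theorem. So $X$ is a semimartingale on $[0,\infty)$ in its own filtration, and on no interval in the filtration of the entire past.
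\end{remark}

\begin{example}
Hayashi and Koike \cite{HK} model lead--lag effects by two standard Brownian motions $X^1,X^2$ with cross-spectral density $q/2\pi$, where $|q|\le1$. By Theorem~\ref{vector}, the pair is a semimartingale on $[0,T)$ with $[X^1,X^2]_t=ct$, $|c|<1$, if and only if the Fourier transform of $q-c$ is locally square integrable on $(-T,T)$.

Take $q(\lambda)=ib\sign(\lambda)$ with $0<|b|\le1$. Then every linear combination of $X^1$ and $X^2$ is a multiple of a Brownian motion, and $\Cov(X_h)=hI_2$. Since $R_{12}(t)=-b/(\pi t)$ for $t\ne0$, the pair is not a semimartingale on any interval. The vector case therefore cannot be reduced to the scalar one.
\end{example}

\begin{example}
Let $B$ be a Brownian motion and $Y$ a stationary process with spectral density of order $(1+\lambda^2)^{-H-1/2}$, such as a rough volatility factor. Suppose that $X_t=(B_t,\int_0^tY_s\,ds)$ is Gaussian with stationary increments, and that the coherence of its coordinates is bounded by a constant less than one. Proposition~\ref{sobolev} applies with $s_1=0$ and $s_2=H+1/2$. Consequently, $B$ is a semimartingale on $[0,T)$ in the joint filtration if and only if
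\[
u\mapsto\frac{d}{du}\EE[B_uY_0]\quad\text{belongs to }W^{H+1/2,2}(0,S)\text{ for all }S<T.
\]
\end{example}

\section{Proofs and auxiliary results}\label{proofs}

We will use the following consequence of the Paley--Zygmund inequality. If $Z\ge0$ and $\|Z\|\le\sqrt3\,\EE Z<\infty$, then $\PP(Z\ge\EE Z/2)\ge1/12$. Hence
\begin{align}\label{PZ}
\text{a tight family of such variables has bounded expectations.}
\end{align}
By Minkowski's inequality, this applies to finite sums of squares, and to finite sums of absolute values, of centered Gaussian variables.

The first lemma is a case of Stricker's theorem \cite{Stricker}. We include the short proof.

\begin{lemma}\label{quasi}
Suppose that $X^j$ is a semimartingale on $[0,T]$. For $n\ge1$ let $h=T/n$, and let $m_i$ be the orthogonal projection of $\Delta_i=X^j_{(i+1)h}-X^j_{ih}$ onto $\HH[0,ih]$. Then $\sup_n\sum_{i=0}^{n-1}\|m_i\|<\infty$.
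\end{lemma}

\begin{proof}
The sums $\sum_i\Delta_i^2$ converge in probability, so $\sum_i\EE[\Delta_i^2]\le C$ by \eqref{PZ}. Since $X$ is Gaussian, $m_i=\EE[\Delta_i\mid X_s,\,0\le s\le ih]$. With $\xi_i=\sign(m_i)$ we have
\[
\sum_i|m_i|=\sum_i\xi_i\Delta_i-\sum_i\xi_i(\Delta_i-m_i).
\]
The first sum on the right is a stochastic integral of a predictable process bounded by one, and these integrals form a tight family. The second is a sum of martingale differences with second moment at most $C$. Thus $\sum_i|m_i|$ is tight. Now apply \eqref{PZ} and $\|m_i\|=\sqrt{\pi/2}\,\EE|m_i|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{test}]
\emph{Necessity of \eqref{sqrt}.} Fix $j\le m$. In the notation of Lemma~\ref{quasi}, put $q_n(t)=\|m_i\|/h$ for $t\in[ih,(i+1)h)$. Then $\int_0^Tq_n(t)\,dt$ is bounded in $n$. By stationarity, $\|m_i\|$ is the norm of the projection of $X_h^j$ onto $\HH[-ih,0]$.

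Let $t\in(0,T)$ and $\varphi\in\mathcal D(-t,0)$ with $\|X(\varphi)\|\le1$. With $i=\lfloor t/h\rfloor$ we have $X(\varphi)\in\HH[-ih,0]$ for all large $n$, so \eqref{incr} gives
\[
q_n(t)\ge\frac1h\big|\EE[X_h^jX(\varphi)]\big|=\Big|\frac1h\int_0^h(R*\varphi)_j(u)\,du\Big|\longrightarrow|(R*\varphi)_j(0)|.
\]
Therefore $\liminf_nq_n(t)\ge\sqrt{\rho_j(t)}$. Fatou's lemma and a summation over $j$ yield \eqref{sqrt}.

\emph{Sufficiency of \eqref{sqrt}, and (i).} Assume \eqref{sqrt}. By monotonicity, $\rho(t)<\infty$ for every $t<T$. For $j\le m$, the Riesz representation theorem gives a unique $a_t^j\in\HH[-t,0]$ with
\begin{align}\label{riesz}
\EE[a_t^jX(\varphi)]=(R*\varphi)_j(0),\qquad\varphi\in\mathcal D(-t,0),
\end{align}
and $\|a_t^j\|^2=\rho_j(t)$. For $s<t$, $a_s^j$ is the projection of $a_t^j$ onto $\HH[-s,0]$. Since $\bigcup_{s<t}\HH[-s,0]$ is dense in $\HH[-t,0]$, the map $t\mapsto a_t^j$ is left-continuous in $L^2(\PP)$. The same is then true of $\alpha_t^j:=\theta_ta_t^j\in\HH[0,t]$, and we take a progressively measurable version of $\alpha$. It satisfies $\EE|\alpha_t|^2=\rho(t)$ and
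\begin{align}\label{alpha}
\EE[\alpha_t^jX(\varphi)]=(R*\varphi)_j(t),\qquad\varphi\in\mathcal D(0,t).
\end{align}

By \eqref{sqrt}, $A_t=\int_0^t\alpha_s\,ds$ is absolutely continuous on $[0,T]$, and its coordinates lie in $\HH[0,t]$. Put $M=U-A$. For $0<s<t\le T$ and $\varphi\in\mathcal D(0,s)$, equations \eqref{incr} and \eqref{alpha} show that $\EE[(M_t-M_s)X(\varphi)]=0$. Hence $M_t-M_s$ is independent of $(X_u)_{0\le u\le s}$. As $M$ is continuous in $L^2(\PP)$, it is also independent of $\FF_s$.

To find the covariance, divide $[s,t]$ into $n$ equal parts and denote the increments by $\Delta_i$. We have
\[
\sum_i\|\Delta_iA\|^2\le\max_i\|\Delta_iA\|\int_0^T\sqrt{\rho(u)}\,du\longrightarrow0,
\]
while $\sum_i\|\Delta_iM\|^2=\|M_t-M_s\|^2$. The Cauchy--Schwarz inequality gives
\[
\Cov(M_t-M_s)=\lim_{n\to\infty}\sum_i\Cov(\Delta_iU)=\lim_{n\to\infty}n\Cov(U_{(t-s)/n}).
\]
The left-hand side is additive and continuous, and the right-hand side depends only on $t-s$. Thus $\Cov(M_t-M_s)=(t-s)\Sigma$ for some $\Sigma$, and $M$ has a modification that is an $(\FF_t)$-Brownian motion. This proves \eqref{decomp}, and $U$ is a semimartingale. Since $\rho$ is bounded near zero, $\Cov(U_h)=h\Sigma+O(h^{3/2})$, which completes the proof of (i).

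\emph{Proof of (ii).} Put $\beta=\Sigma^{-1/2}\alpha$ and $B=\Sigma^{-1/2}M$. Suppose that $\int_0^S\rho<\infty$, which is automatic for $S<T$. Divide $[0,S]$ into finitely many intervals $J$ with $\EE\int_J|\beta_t|^2dt<1$. Each $\int_J|\beta_t|^2dt$ has the law of $\sum_k\lambda_k\xi_k^2$, with independent standard normal $\xi_k$, $\lambda_k\ge0$ and $\sum_k\lambda_k<1$. Consequently,
\[
\EE\exp\Big(\frac12\int_J|\beta_t|^2dt\Big)=\prod_k(1-\lambda_k)^{-1/2}<\infty.
\]
This piecewise form of Novikov's condition implies that the stochastic exponential of $-\int\beta^\top dB$ is a martingale on $[0,S]$, see \cite[Corollary~3.5.14]{KS}. Girsanov's theorem provides $\QQ$.

Conversely, suppose that $\QQ$ exists. By L\'evy's characterization, $\Sigma^{-1/2}U$ is a standard Brownian motion under $\QQ$. By Girsanov's theorem and the Kunita--Watanabe inequality, its drift under the equivalent measure $\PP$ is square integrable, that is, $\int_0^S|\beta_t|^2dt<\infty$ almost surely. The variables $Z_n=\int_0^{S-1/n}|\beta_t|^2dt$ are thus tight, and $\|Z_n\|\le\sqrt3\,\EE Z_n<\infty$ by Minkowski's inequality. Now \eqref{PZ} gives $\int_0^S\rho<\infty$.
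\end{proof}

The next lemma uses a translation argument that is classical in the theory of convolution operators on an interval, cf.\ \cite{Denisov}.

\begin{lemma}\label{iso}
Suppose that condition (ii) of Theorem~\ref{vector} holds, and let $I=(a,b)$ have length less than $T$. Then $\varphi\mapsto X(\varphi)$ extends to an isomorphism of $L^2(I;\RR^d)$ onto $\HH[a,b]$.
\end{lemma}

\begin{proof}
For $\varphi\in\mathcal D(I)$ we have $\|X(\varphi)\|^2=\langle\varphi,K_I\varphi\rangle$, where
\[
(K_I\varphi)(t)=\Sigma\varphi(t)+\int_I\Gamma(t-s)\varphi(s)\,ds,\qquad t\in I.
\]
The operator $K_I$ is non-negative, and it is a Hilbert--Schmidt perturbation of the invertible operator $\Sigma$. So the map extends continuously, the kernel of $K_I$ has finite dimension, and by the Fredholm alternative it suffices to show that this kernel is trivial.

Suppose that $K_I\varphi=0$ with $\varphi\ne0$. Choose $\varepsilon>0$ such that $I'=(a,b+\varepsilon)$ still has length less than $T$. For $0\le u\le\varepsilon$ we have $X(\varphi(\cdot-u))=\theta_uX(\varphi)=0$, so all these translates lie in the kernel of $K_{I'}$. Their Fourier transforms $e^{-iu\lambda}\hat\varphi(\lambda)$ are linearly independent. This contradicts the finite dimension of that kernel.
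\end{proof}

\begin{proof}[Proof of Theorem~\ref{vector}]
We apply Theorem~\ref{test} with $m=d$. Its part (ii) shows that (i) implies (iii). Conversely, (iii) implies (i), because the semimartingale property and the quadratic variation are unchanged by an equivalent change of measure.

Assume (i) and fix $S<T$. For $\varphi\in\mathcal D(0,S)$, \eqref{decomp} gives $X(\varphi)=\int\varphi^\top dM+\int\varphi^\top\alpha\,ds$. Since $\rho\le\rho(S)<\infty$ on $(0,S)$,
\begin{align}\label{bounded}
\|X(\varphi)\|\le C\|\varphi\|_{L^2},\qquad C=|\Sigma|^{1/2}+\sqrt{S\rho(S)}.
\end{align}
By stationarity the same bound holds on $\mathcal D(-S,0)$. Combining it with \eqref{rho}, we get
\[
|(R*\varphi)(0)|\le C\sqrt{\rho(S)}\,\|\varphi\|_{L^2},\qquad\varphi\in\mathcal D(-S,0).
\]
This says that the restriction of $R$ to $(0,S)$ is a function $\Gamma\in L^2(0,S)$. Put $\Gamma(-u)=\Gamma(u)^\top$. On $(-S,S)$ the distribution $R-\Gamma$ is then supported at the origin, so it equals $\sum_{k=0}^NC_k\delta_0^{(k)}$ for some matrices $C_k$.

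By \eqref{bounded}, convolution with $R$ is bounded on $L^2(0,S)$, and so is convolution with $\Gamma$. Hence the differential operator $\sum_kC_k(d/dt)^k$ is bounded on $L^2(0,S)$, which forces $C_k=0$ for $k\ge1$. Finally,
\begin{align}\label{smallh}
\Cov(X_h)=hC_0+\int_0^h\!\!\int_0^h\Gamma(t-s)\,ds\,dt=hC_0+o(h),
\end{align}
so $C_0=\Sigma$. This proves (ii).

Assume (ii) and let $t<T$. For $\varphi\in\mathcal D(-t,0)$, Lemma~\ref{iso} gives a constant $c_t$ such that
\[
|(R*\varphi)(0)|=\Big|\int_0^t\Gamma(u)\varphi(-u)\,du\Big|\le\|\Gamma\|_{L^2(0,t)}\|\varphi\|_{L^2}\le c_t\|X(\varphi)\|.
\]
Thus $\rho(t)<\infty$ for all $t<T$, and $X$ is a semimartingale on $[0,T)$. The computation \eqref{smallh} identifies its quadratic variation as $\Sigma t$, which proves (i).

By Lemma~\ref{iso}, the vector $a_t$ in \eqref{riesz} equals $\int_{-t}^0k_t(-s)\,dX_s$ for a unique matrix function $k_t\in L^2(0,t)$. For such a vector, \eqref{riesz} is precisely \eqref{WH}. Shifting by $t$ turns \eqref{decomp} into \eqref{AR}.
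\end{proof}

\begin{proof}[Proof of Theorem~\ref{scalar}]
Since $v$ is even and $v''=2R$, the second alternative in (ii) is the same as condition (ii) of Theorem~\ref{vector} with $\Sigma=v'(0+)$. That theorem therefore shows that the second alternatives in (ii) and (iii) are both equivalent to $X$ being a semimartingale on $[0,T)$ with $\Sigma>0$.

It remains to treat $\Sigma=0$. If $X$ is a semimartingale with $\Sigma=0$, then $X_t=\int_0^t\alpha_s\,ds$ on $[0,T)$ and $v(t)\le t^2\rho(t)=O(t^2)$. By stationarity the paths are absolutely continuous on all of $\RR$. Conversely, an absolutely continuous process is a semimartingale with $\Sigma=0$. Finally, if $v(h)\le Ch^2$ for small $h$, then \eqref{incr} gives
\[
|(R*\varphi)(0)|=\lim_{h\downarrow0}h^{-1}\big|\EE[X_hX(\varphi)]\big|\le\sqrt C\,\|X(\varphi)\|.
\]
So $\rho\le C$, and $X$ is a semimartingale with $\Sigma=\lim v(h)/h=0$.
\end{proof}

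\begin{proof}[Proof of Proposition~\ref{spectral}]
Put $\chi=w*w(-\cdot)\in C_c^\infty(-T,T)$. Then $\hat\chi=|\hat w|^2$ and $\chi(0)=\|w\|_{L^2}^2$. Hence $I_w-\sigma^2\|w\|_{L^2}^2$ is the Fourier transform of $\chi\cdot(R-\sigma^2\delta_0)$. Given $S<T$, we can make $\chi$ positive on $[-S,S]$ by choosing $w\ge0$ positive on an interval of length greater than $S$. By Plancherel's theorem, the stated condition is thus equivalent to $R-\sigma^2\delta_0\in L^2_{\rm loc}(-T,T)$. Now apply Theorem~\ref{vector}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mixed}]
Since $v(t)/t\to1$, the only possible quadratic variation is $t$. Moreover, $I_w-\|w\|_{L^2}^2=|\hat w|^2*\nu$. Write $\nu_k=\nu([k,k+1))$. For every $w$,
\[
(|\hat w|^2*\nu)(\lambda)\le C_w\sum_k\frac{\nu_k}{1+(\lambda-k)^2},
\]
which is in $L^2$ by Young's inequality if $(\nu_k)\in\ell^2$. For the converse, take $w\ge0$ with integral one and support in $(0,\min\{T,1\})$. Then $|\hat w|\ge\cos1$ on $[-1,1]$, so $|\hat w|^2*\nu\ge(\cos1)^2\nu_k$ on $[k,k+1)$. The result follows from Proposition~\ref{spectral}.
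\end{proof}

\begin{proof}[Proof of Corollary~\ref{stationary}]
Put $V_t=Y_t-Y_0$ and $X_t=(V_t,\int_0^tY_s\,ds)$. Then $X$ and $Y$ generate the same augmented filtration, and the variance function of $V$ is $2(r(0)-r)$. Let $\rho^V$ denote the function \eqref{rho} for the process $V$ alone. Clearly $\rho^V\le\rho_1$, so necessity follows from Theorems~\ref{test} and~\ref{scalar}. If $r(0)-r(t)=O(t^2)$, then $Y$ is absolutely continuous and hence a semimartingale.

Assume the second alternative and fix $t<T$. We must show that $\rho_1(t)<\infty$. Let $\mathcal V$ be the closed span of the increments of $V$ on $[-t,0]$. We claim that $Y_0\notin\mathcal V$. Otherwise Lemma~\ref{iso} gives $Y_0=V(\varphi)$ with $\varphi\in L^2(-t,0)$. For $0<u<T-t$ we then have $Y_u=V(\varphi(\cdot-u))$, and so
\[
V\big(\varphi(\cdot-u)-\varphi-1_{(0,u)}\big)=0.
\]
By Lemma~\ref{iso} on $(-t,u)$, the function in brackets vanishes. Its integral is $-u$, a contradiction.

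Fix $\chi\in C_c^\infty(-t,0)$ with integral one and put $\eta=\int\chi(s)Y_s\,ds$. As $\eta-Y_0\in\mathcal V$, we have $\eta\notin\mathcal V$. For $\varphi=(\varphi_1,\varphi_2)\in\mathcal D(-t,0)$ write $\varphi_2=c\chi-\psi'$, where $c=\int\varphi_2$ and $\psi\in C_c^\infty(-t,0)$. Then $X(\varphi)=V(\varphi_1+\psi)+c\eta$. Since $\eta$ has positive distance to $\mathcal V$,
\[
|c|+\|V(\varphi_1+\psi)\|\le C\|X(\varphi)\|.
\]
The linear functional $\ell(\xi)=\lim_{h\downarrow0}h^{-1}\EE[V_h\xi]$ is defined on these variables by \eqref{incr}, and
\[
|(R*\varphi)_1(0)|=|\ell(X(\varphi))|\le\sqrt{\rho^V(t)}\,\|V(\varphi_1+\psi)\|+|c|\,|\ell(\eta)|.
\]
As $\rho^V(t)<\infty$, it follows that $\rho_1(t)<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sobolev}]
By assumption, $\|X(\varphi)\|^2\asymp\sum_k\|\varphi_k\|^2_{W^{-s_k,2}(\RR)}$. Also $(R*\varphi)_j(0)=\sum_k\langle R_{jk},\varphi_k(-\cdot)\rangle$. Hence $\rho_j(t)$ is comparable to the sum over $k$ of the squared norms of $R_{jk}$ as a functional on $C_c^\infty(0,t)\subset W^{-s_k,2}(\RR)$. By the Hahn--Banach theorem, such a norm is the least $W^{s_k,2}(\RR)$-norm of an extension of $R_{jk}|_{(0,t)}$, which is the quotient norm.
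\end{proof}

\end{document}
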